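# Contiguous Relations with Arbitrary Shifts for the Jackson and Elliptic Integrals of Selberg Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito determined the $q$-difference system in the exponent $\alpha$ for the Jackson integral of symmetric Selberg type with two pairs of parameters. We give a closed formula which expands the integral of an arbitrary symmetric polynomial in an interpolation basis, for any number of parameters. It yields the difference systems in all the parameters, including the coupling constant, and has Ito's matrix as a special case. We also prove the formula for the elliptic Selberg integral, where it connects any two contiguous points of the parameter space. The coefficients are finite sums over tuples of Dyck paths with factorized weights.

## 1 Introduction

Any three Gauss functions ${}_2F_1(a+i,b+j;c+k;x)$ with $i,j,k\in\mathbb Z$ are linearly dependent over the rational functions. Forrester and Ito [FI] extended some of these contiguous relations to Selberg integrals. The corresponding $q$-analogue is the *Jackson integral of symmetric Selberg type*
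$$\langle F,\xi\rangle=(1-q)^n\sum_{z\in\xi q^{\mathbb Z^n}}F(z)\Phi(z)\Delta(z),\qquad \Delta(z)=\prod_{i<j}(z_i-z_j),$$
where $0<|q|<1$, $t=q^\tau$, $F$ is symmetric, and
$$\Phi(z)=\prod_{i=1}^n z_i^\alpha\prod_{k=1}^m\frac{(qz_i/a_k;q)_\infty}{(b_kz_i;q)_\infty}\ \prod_{i<j}z_i^{2\tau-1}\frac{(qt^{-1}z_j/z_i;q)_\infty}{(tz_j/z_i;q)_\infty}.$$
It satisfies difference systems of rank $\binom{n+m-1}{n}$. The one for $(a_k,b_k)\to(qa_k,b_k/q)$ is the $q$-KZ equation [M, V]. For the shift $T_\alpha\colon\alpha\to\alpha+1$ the following is known.

**Proposition 1.1** (Ito [I, Theorem 1.7]). *Let $m=2$, let $\mathcal A$ denote skew-symmetrization, and let*
$$e_i(z)=\frac1{\Delta(z)}\mathcal A\Big(\prod_{j\le n-i}(1-b_2z_j)\prod_{j>n-i}(1-z_j/a_1)\prod_{j<k}(z_j-z_k/t)\Big)\tag{1.1}$$
*be Matsuo's polynomials. Then $T_\alpha(\langle e_i,\xi\rangle)_{i=0}^n=(\langle e_i,\xi\rangle)_{i=0}^nA$, where $A$ has Gauss decompositions $LDU=U'D'L'$ whose entries are explicit products.*

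Here the shift raises the degree of the inserted polynomial by one. The same is true of the $\alpha$-system for general $m$ studied in [IN2, Section 5]. It is also true of the elementary shifts of the elliptic Selberg integral, whose matrices Ito and Noumi [IN3] obtained as products of transition and reduction matrices.

A longer shift requires the reduction of polynomials of higher degree. So does the single step $\tau\to\tau+1$, which raises the degree by $2n-2$. The existence of a matrix for this step is known for Jackson integrals of type $BC_n$ (see [IN1, Proposition 1.1]), and shift operators of the Dotsenko–Fateev equation, where $n=2$ and $q=1$, are studied in [E]. We know of no earlier formula for general $n$ when the rank exceeds one.

In this paper we carry out the reduction in closed form for every degree. We state the elliptic case first, since the weights for the Jackson integral are limits of the elliptic ones.

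Fix $p$ with $0<|p|<1$ and a square root $q^{1/2}$. Put
$$\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad \Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.$$
Define $(x)_k$ for $k\in\mathbb Z$ by $(x)_0=1$ and $(x)_{k+1}=(x)_k\,\theta(xt^k)$. A double sign inside $\theta$ or $\Gamma$ means the product over all signs.

Let $\mathcal H_d^n$ be the space of holomorphic functions on $(\mathbb C^*)^n$ which are invariant under permutations and inversions of the variables, and are multiplied by $(pz_i^2)^{-d}$ under $z_i\to pz_i$. Fix $g$ in the space defined like $\mathcal H^n_{m-1}$ with $q$ in place of $p$. It plays the role of $\xi$. For $|c_k|,|t|<1$ set
$$\langle F\rangle=\int_{|z_i|=1}Fg\Psi\,\frac{dz_1\cdots dz_n}{z_1\cdots z_n},\qquad \Psi=\prod_{i=1}^n\frac{\prod_{k=1}^{2m+4}\Gamma(c_kz_i^{\pm1})}{\Gamma(z_i^{\pm2})}\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}.$$

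Let $\mathbb N=\{0,1,\dots\}$, $Z=\{\lambda\in\mathbb N^m:|\lambda|=n\}$ and $x^{(j)}=(x,xt,\dots,xt^{j-1})$. The interpolation basis $\{E_\lambda\}_{\lambda\in Z}$ of $\mathcal H^n_{m-1}$ is characterized by $E_\lambda(c_1^{(\mu_1)},\dots,c_m^{(\mu_m)})=\delta_{\lambda\mu}$. It is written out in (3.1).

Let $T_k$ and $T_t$ be the shifts $c_k\to qc_k$ and $t\to qt$. For $N\in\mathbb N^{2m+4}$ put $T^N=\prod_kT_k^{N_k}$ and
$$\Pi_N=\frac{T^N\Psi}{\Psi}=\prod_{i,k}\ \prod_{0\le j<N_k}\theta(q^jc_kz_i^{\pm1}).$$
We write $G_\nu$ for $E_\nu$ with each $c_k$ replaced by $q^{N_k+1/2}c_k$.

Next we describe the range of summation. Put $M_k=N_k+1$ for $k\le m$ and $M_k=N_k$ for $k>m$. A *path* $\kappa$ is a family of integers $H_{kj},L_{kj}$, with $L_{k0}=L_{kM_k}=0$, such that for $0\le j<M_k$
$$0\le L_{kj}\le H_{kj},\tag{1.2a}$$
$$L_{k,j+1}\le H_{kj}.\tag{1.2b}$$
For each $k$ this is a Dyck path which at stage $j$ climbs from $L_{kj}$ to $H_{kj}$ and then descends to $L_{k,j+1}$. The up and down steps define two points
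$$\zeta(\kappa)=\big(c_kq^jt^r\big)_{k,\,j,\ L_{kj}\le r<H_{kj}},\qquad \eta(\kappa)=\big(c_kq^{j+1/2}t^r\big)_{k,\,j,\ L_{k,j+1}\le r<H_{kj}}.$$

We regard $\kappa$ as a vector indexed by $I=I_+\sqcup I_-$, and attach a number $u_i$ to each index:

- $I_+$ consists of the pairs $i=(k,j)$ with $0\le j<M_k$. Here $\kappa_i=H_{kj}$ and $u_i=c_kq^j$.
- $I_-$ consists of the pairs $i=(k,j)$ with $1\le j<M_k$. Here $\kappa_i=-L_{kj}$ and $u_i=t/(c_kq^j)$.

Both points have $|\kappa|=\sum_i\kappa_i$ coordinates. For $\nu\in Z$, let $\hat\nu$ be the path with $H_{kN_k}=\nu_k$ for $k\le m$ and all other entries zero.

Put $c_k^*=t/c_k$ if $M_k>0$ and $c_k^*=c_k$ otherwise. Choosing any order on $I$, define
$$\begin{aligned}w(\kappa)={}&\big(q^{(|M|-1)/2}\theta(t)\big)^{|\kappa|}\prod_{i\in I}\Big(u_i^{\kappa_i}t^{\binom{\kappa_i}2}\Big)^{|M|+m-1}\frac{\prod_{l\in I_-}(qu_iu_l)_{\kappa_i}(u_i/u_l)_{\kappa_i}}{\prod_{k=1}^{2m+4}(c_k^*u_i)_{\kappa_i}}\\&\times\prod_{i<l}\frac{t^{\kappa_l}\,\theta(t^{\kappa_i-\kappa_l}u_i/u_l)}{\theta(u_i/u_l)\,(u_iu_l)_{\kappa_i+\kappa_l}\,(qu_iu_l)_{\kappa_i+\kappa_l}}.\end{aligned}\tag{1.3}$$
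All parameters are assumed generic in the sense of Section 2.

**Theorem 1.2.** *Let $m,n\ge1$, $N\in\mathbb N^{2m+4}$ and $c_1\cdots c_{2m+4}t^{2n-2}=pq^{1-|N|}$. Then every $F\in\mathcal H^n_{m-1+|N|}$ satisfies $\langle F\rangle=\sum_{\nu\in Z}\big(T^N\langle E_\nu\rangle\big)A_\nu(F)$, where*
$$A_\nu(F)=\frac{1}{w(\hat\nu)\,\Pi_N(\zeta(\hat\nu))}\sum_{|\kappa|=n}w(\kappa)\,G_\nu(\eta(\kappa))\,F(\zeta(\kappa))\tag{1.4}$$
*and the sum runs over paths.*

**Corollary 1.3.** *Let $\mathbf J=(\langle E_\lambda\rangle)_{\lambda\in Z}$ and $S=T^{N'}T_t^\sigma$, where $N'\in\mathbb N^{2m+4}$, $\sigma\in\mathbb N$ and $|N'|+(2n-2)\sigma=|N|$. Under the same balancing condition,*
$$S\mathbf J=(T^N\mathbf J)A,\qquad A_{\nu\lambda}=A_\nu\Big((SE_\lambda)\,\Pi_{N'}\prod_{i<l}\prod_{0\le j<\sigma}\theta(q^jtz_i^{\pm1}z_l^{\pm1})\Big).$$

Take two points of the hypersurface $c_1\cdots c_{2m+4}t^{2n-2}=pq$ whose coordinates, $t$ included, differ by integer powers of $q$. In one of the two orders they can be written as $S(c,t)$ and $T^N(c,t)$. Thus Corollary 1.3 covers every contiguous pair. The inequalities $|c_k|,|t|<1$ can be met when $|p|$ is small. They enter only in Lemma 3.2, and the relations extend by analytic continuation.

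We return to the Jackson integral. Let $(c_1,\dots,c_{2m})$ be any ordering of $(a_1,\dots,a_m,b_1,\dots,b_m)$. Put $s_k=1$ if $c_k$ is one of the $a$'s and $s_k=-1$ otherwise. Let $\mathcal P_d^n$ be the space of symmetric polynomials of degree at most $d$ in each variable.

Let $\bar E_\lambda\in\mathcal P^n_{m-1}$ take the value $\delta_{\lambda\mu}$ at the point $((c_kt^j)^{s_k})_{k\le m,\,0\le j<\mu_k}$. For $m=2$ and $(c_1,c_2)=(a_1,b_2)$ these are Matsuo's polynomials up to scalars [I, Proposition 3.1].

For $N\in\mathbb N^{2m}$, extended by four zeros, define $\bar G_\nu$ from $\bar E_\nu$ as above, and put
$$\bar\Pi_N=\frac{T^N\Phi}{\Phi}=\prod_{i,k}\ \prod_{0\le j<N_k}\big(1-z_i(q^jc_k)^{-s_k}\big).$$
The points $\bar\zeta(\kappa),\bar\eta(\kappa)$ are obtained from $\zeta(\kappa),\eta(\kappa)$ by raising the coordinates belonging to $c_k$ to the power $s_k$.

In (1.3) put $p=0$, take the parameters $(\Lambda^{s_1}c_1,\dots,\Lambda^{s_{2m}}c_{2m},q^{\alpha/2},q^{\alpha/2},0,0)$, and set
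$$\bar w(\kappa)=\lim_{\Lambda\to\infty}\big((-1)^ma_1\cdots a_m\Lambda^{|M|+m-1}\big)^{|\kappa|}w(\kappa).\tag{1.5}$$
This is again a product, since each binomial is replaced by its leading term. Finally put
$$v=q^{\alpha+|N|}\prod_{k=1}^m a_kb_k,\qquad\omega_r=\frac{\big((-1)^{m-1}q^{|N|/2}(1-t)\,a_1\cdots a_m\big)^r\,t^{\binom r2}}{(t;t)_r\,(vt^{2n-1-r};t)_r}.$$

**Theorem 1.4.** *Let $m,n\ge1$ and $N\in\mathbb N^{2m}$. Assume for convergence that $|q^\alpha t^{2j}|<1<|vt^{2j}|$ for $0\le j<n$. Then every $F\in\mathcal P^n_{m+|N|}$ satisfies $\langle F,\xi\rangle=\sum_{\nu\in Z}\big(T^N\langle\bar E_\nu,\xi\rangle\big)\bar A_\nu(F)$, where*
$$\bar A_\nu(F)=\frac1{\bar w(\hat\nu)\,\bar\Pi_N(\bar\zeta(\hat\nu))}\sum_{r=0}^n\omega_r\sum_{|\kappa|=n-r}\bar w(\kappa)\,\bar G_\nu^{[r]}(\bar\eta(\kappa))\,F^{[r]}(\bar\zeta(\kappa)).\tag{1.6}$$
*Here $F^{[r]}$ is the coefficient of $(z_1\cdots z_r)^{m+|N|}$ in $F$, and $\bar G_\nu^{[r]}$ is the coefficient of $(z_1\cdots z_r)^{m-1}$ in $\bar G_\nu$.*

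**Corollary 1.5.** *Let $\bar{\mathbf J}=(\langle\bar E_\lambda,\xi\rangle)_{\lambda\in Z}$ and $S=T_\alpha^\beta T^{N'}T_t^\sigma$, with nonnegative exponents satisfying $\beta+|N'|+(2n-2)\sigma\le|N|+1$. Under the same assumption, $S\bar{\mathbf J}=(T^N\bar{\mathbf J})\bar A$, where*
$$\bar A_{\nu\lambda}=\bar A_\nu\Big((S\bar E_\lambda)(z_1\cdots z_n)^\beta\,\bar\Pi_{N'}\prod_{i<l}\prod_{0\le j<\sigma}(z_i-q^jtz_l)(z_i-q^{-j}t^{-1}z_l)\Big).$$

Taking $N=0$ gives the systems for $T_\alpha$ and for each single $a_k$ or $b_k$. For $n\ge2$, taking $|N|=2n-3$ and $S=T_t$ gives the relation for $\tau\to\tau+1$. These shifts generate the whole parameter lattice. Proposition 1.1 concerns the case $m=2$, $N=0$, $S=T_\alpha$.

**Remark 1.6.** The formulas factor the coefficient matrix into rectangular and diagonal matrices indexed by paths. For long shifts we do not claim a Gauss decomposition with product entries. The matrix of a shift with $\sigma<0$ is obtained only as the inverse of one of our matrices.

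**Remark 1.7.** The sum in (1.4) is a bilinear form which vanishes on coboundaries. The use of such forms for contiguous relations is familiar in twisted cohomology [GM]. For $N=0$ ours is an analogue of the Shapovalov pairing of [TV]. Evaluating the two arguments at points differing by powers of $q$ was suggested by the residue sums of [BZ]. The interpolation functions, and the coboundary operator below with $h=1$, are due to Ito and Noumi [IN1, IN3].

Section 2 fixes notation, and Section 3 shows that a reduction to the interpolation basis exists. In Section 4 we state the key lemma and deduce Theorem 1.2. The lemma is proved in Section 5. Section 6 treats the Jackson integral. The Appendix recovers Ito's $LDU$ factors and checks the shift of $\tau$ in an example.

## 2 Notation

*Generic* means that no nontrivial monomial $q^it^jc_k^ec_l^{e'}$ with $i,j\in\mathbb Z$ and $e,e'\in\{0,\pm1\}$ lies in $p^{\mathbb Z}$. For the Jackson integral, $p^{\mathbb Z}$ is replaced by $\{1\}$. There we also require $vt^j\ne1$ for $n-1\le j\le2n-2$, and that the lattice $\xi q^{\mathbb Z^n}$ avoids the poles of $\Phi$.

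We write $\widehat z_i$ for $z$ with $z_i$ omitted, and $\epsilon_i$ for a unit vector. Put
$$[x,y]=x^{-1}\theta(xy)\theta(x/y).$$
Since $\theta(px)=\theta(1/x)=-x^{-1}\theta(x)$, we have $[x,y]=-[y,x]=[1/x,y]$ and $[\,\cdot\,,y]\in\mathcal H^1_1$.

The space $\mathcal H_d^1$ has dimension $d+1$. Lagrange interpolation at $x_1,\dots,x_{s-1}$, evaluated at $x_s$, gives
$$\sum_{i=1}^s\frac{P(x_i)}{\prod_{l\ne i}[x_i,x_l]}=0\qquad(P\in\mathcal H^1_{s-2}).\tag{2.1}$$

The space $\mathcal H_d^n$ consists of the symmetric tensors over $\mathcal H^1_d$. Substituting a value for one variable is a surjection $\mathcal H^n_d\to\mathcal H_d^{n-1}$, because its transpose is multiplication by a nonzero linear element in the symmetric algebra of $(\mathcal H_d^1)^*$. The same holds for $\mathcal P_d^n$.

## 3 Interpolation functions and coboundaries

**Proposition 3.1** ([IN1, Theorems 1.3 and 1.4]). *The interpolation basis of $\mathcal H^n_{m-1}$ exists and is given by*
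$$E_\lambda(z)=\sum_{\epsilon_{k_1}+\dots+\epsilon_{k_n}=\lambda}\ \prod_{i=1}^n\ \prod_{\substack{1\le l\le m\\ l\ne k_i}}\frac{[z_i,\,c_lt^{n_{il}}]}{[c_{k_i}t^{n_{ik_i}},\,c_lt^{n_{il}}]},\qquad n_{il}=\#\{j<i:k_j=l\}.\tag{3.1}$$

At $z_1=c_k$ only the terms with $k_1=k$ survive. Iterating this gives
$$E_\lambda(c_1^{(\mu_1)},\dots,c_m^{(\mu_m)},z')=E_{\lambda-\mu}(z')\big|_{c_k\to c_kt^{\mu_k}},\tag{3.2}$$
where the right side is zero unless $\lambda-\mu\in\mathbb N^m$.

Until the end of Section 5, let $d=m-1+|N|$ and assume the balancing condition of Theorem 1.2. For a tuple $z'$ of any length put
$$f(x;z')=\frac{\prod_{k}\theta(c_kx)}{x^m\theta(x^2)}\prod_{y\in z'}\frac{\theta(txy^{\pm1})}{\theta(xy^{\pm1})}.$$
Its numerator vanishes if
$$x=1/c_k,\quad\text{or}\quad tx\text{ or }(tx)^{-1}\text{ is a coordinate of }z'.\tag{3.3}$$
For $h\in\mathcal H^1_{d-m}$ and $\varphi\in\mathcal H_d^{n-1}$ define
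$$(\nabla_h\varphi)(z)=\sum_{i=1}^n\sum_{s=\pm1}f(z_i^s;\widehat z_i)\,h(q^{1/2}z_i^s)\,\varphi(\widehat z_i).$$
Let $B_d$ be the span of these functions, with $B_{m-1}=0$.

**Lemma 3.2.** *We have $B_d\subset\mathcal H^n_d$, and $\langle F\rangle=0$ for $F\in B_d$.*

*Proof.* The function $f(x;\widehat z_i)$ is $p$-periodic in each coordinate of $\widehat z_i$. Under $x\to px$, the product $f(x;\widehat z_i)h(q^{1/2}x)$ is multiplied by
$$p^{1-m}(c_1\cdots c_{2m+4}t^{2n-2})^{-1}x^{-2m}(pqx^2)^{m-d}=(px^2)^{-d}.$$
So $\nabla_h\varphi$ has the required quasi-periodicity, and its symmetry is clear. Its product with $\prod_iz_i^{-1}\theta(z_i^2)\prod_{i<j}[z_i,z_j]$ is holomorphic, skew and quasi-periodic. It therefore vanishes on the zero divisor of that factor, and $\nabla_h\varphi$ is holomorphic.

By inversion of $z_i$, it suffices to integrate a term with $s=-1$. Let $\theta_q$ be the theta function with base $q$. We have $\Gamma(qx)=\theta(x)\Gamma(x)$ and $\Gamma(x)\Gamma(q/x)=1/\theta_q(x)$. As a function of $x=z_i$, the integrand is thus a constant multiple of
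$$\psi(x)=x^mg\,h(q^{1/2}/x)\,\theta_q(x^2)\prod_k\Gamma(c_kx)\Gamma(qc_k/x)\prod_{y\in\widehat z_i}\theta_q(xy^{\pm1})\Gamma(txy^{\pm1})\Gamma(qty^{\pm1}/x).$$
This is holomorphic on $|q|\le|x|\le1$. Under $x\to q/x$ the factor $x^mg\,\theta_q(x^2)$ changes sign and the rest is invariant. By Cauchy's theorem, $\oint\psi\,dx/x$ equals its own negative. ∎

**Lemma 3.3** (reduction). *We have $\mathcal H_d^n=B_d+\Pi_N\mathcal H^n_{m-1}$.*

*Proof.* We use induction on $|N|$, the case $N=0$ being trivial. Choose $k$ with $N_k>0$, and put $a=c_k$ and $\Pi=\prod_i\theta(az_i^{\pm1})$. Then
$$\Pi\cdot(T_k\nabla_h)\varphi=\nabla_{h'}\varphi',\qquad h'(x)=\theta(q^{1/2}ax^{\pm1})h(x),\quad \varphi'=\varphi\prod_{i=1}^{n-1}\theta(az_i^{\pm1}).$$
Hence $\Pi\cdot T_kB_{d-1}\subset B_d$, and it is enough to prove $\mathcal H^n_d=B_d+\Pi\,\mathcal H^n_{d-1}$.

For $1\le j\le n$, let $V_j$ consist of the $F\in\mathcal H^n_d$ with $F(a^{(j)},z')=0$ identically in $z'$. Put $V_{n+1}=\mathcal H_d^n$. Since $V_1=\Pi\,\mathcal H^n_{d-1}$, we only need $V_{j+1}\subset B_d+V_j$.

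If $F\in V_{j+1}$, then
$$F(a^{(j)},z')=\chi(z')\prod_{y\in z'}\theta(at^jy^{\pm1})\quad\text{with }\chi\in\mathcal H^{n-j}_{d-1}.$$
By Section 2 there is $\varphi\in\mathcal H_d^{n-1}$ with
$$\varphi(a^{(j-1)},z')=\chi(z')\prod_{y\in z'}\theta(at^{j-1}y^{\pm1}).$$
In particular $\varphi(a^{(j)},\cdot)=0$. Together with (3.3), this leaves one term in $\nabla_h\varphi$ at $(a^{(j)},z')$:
$$(\nabla_h\varphi)(a^{(j)},z')=f(at^{j-1};a^{(j-1)})\,h(q^{1/2}at^{j-1})\,F(a^{(j)},z').$$
The constant is nonzero for a suitable $h$, so $F\in B_d+V_j$. ∎

## 4 The bilinear form

For $F\in\mathcal H^n_d$ and $G\in\mathcal H^n_{m-1}$ put
$$(F,G)=\sum_{|\kappa|=n}w(\kappa)F(\zeta(\kappa))G(\eta(\kappa)).$$
The only factorials in (1.3) whose argument is a power of $t$ are
$$(t)_{H_{kj}},\qquad(1)_{-L_{kj}},\qquad(t)_{H_{kj}-L_{kj}},\qquad(t)_{H_{kj}-L_{k,j+1}}.\tag{4.1}$$
Hence $w(\kappa)$ is finite and nonzero on every path.

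**Lemma 4.1.** *We have $(F,G)=0$ for all $F\in B_d$ and $G\in\mathcal H^n_{m-1}$.*

We postpone the proof to Section 5.

*Proof of Theorem 1.2.* By Lemma 3.3 there are constants $A_\nu$ with
$$F\equiv\sum_\nu A_\nu\,\Pi_N\,T^NE_\nu\pmod{B_d}.$$
Lemma 3.2 gives $\langle F\rangle=\sum_\nu A_\nu T^N\langle E_\nu\rangle$. It remains to identify $A_\nu$.

The first up step of the $k$th Dyck path starts at height $0$. If it occurs at stage $j$, then $c_kq^j$ is a coordinate of $\zeta(\kappa)$, and $\Pi_N(\zeta(\kappa))=0$ when $j<N_k$. So $\Pi_N(\zeta(\kappa))$ is nonzero only for $\kappa=\hat\mu$ with $\mu\in Z$. At such a path,
$$(T^NE_\nu)(\zeta(\hat\mu))=G_\nu(\eta(\hat\mu))=\delta_{\nu\mu}.$$
Lemma 4.1 now gives $(F,G_\nu)=A_\nu\,w(\hat\nu)\,\Pi_N(\zeta(\hat\nu))$, which is (1.4). ∎

Corollary 1.3 is the case $F=(S\Psi/\Psi)\,SE_\lambda$, which has degree $m-1+|N'|+(2n-2)\sigma=d$.

**Remark 4.2.** Let $S=T_m$ and $T^N=T_k$ with $k>m$. Only paths with $H_{m0}=0$ contribute, and there are $|Z|$ of them. By (3.2), the matrices $G_\nu(\eta(\kappa))$ and $(SE_\lambda)(\zeta(\kappa))$ are triangular, so Corollary 1.3 is a Gauss decomposition. This is one of the elementary shifts treated in [IN3].

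## 5 Proof of Lemma 4.1

Call $\mu\in\mathbb Z^I$ a *prepath* if it satisfies (1.2a). The point $\zeta(\mu)$ is then defined, and is a union of blocks $(c_kq^jt^r)_{L_{kj}\le r<H_{kj}}$. Put
$$y_i=u_it^{\mu_i},\qquad x_i=q^{1/2}y_i,\qquad\phi_i(\mu)=f(y_i;\zeta(\mu)).$$
For $i\in I_+$, the point $y_i$ lies just above the corresponding block. For $i\in I_-$, the point $y_i^{-1}$ lies just below it.

**Lemma 5.1.** *For a path $\kappa$ with $|\kappa|=n$,*
$$(\nabla_h\varphi)(\zeta(\kappa))=\sum\phi_i(\mu)\,h(x_i)\,\varphi(\zeta(\mu)),$$
*where the sum is over the $i\in I$ for which $\mu=\kappa-\epsilon_i$ is a prepath.*

*Proof.* No denominator of $f$ vanishes at $\zeta(\kappa)$. By (3.3), a term with $s=1$ survives only at the top of a nonempty block. A term with $s=-1$ survives only at the bottom of a nonempty block with $j\ge1$, because for $j=0$ the bottom is $c_k$. Removing these coordinates produces exactly the stated prepaths. ∎

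For a path $\mu$ put
$$\rho_i(\mu)=\frac{\prod_{l\in I_-}[x_i,q^{1/2}u_l]}{\prod_{l\in I,\ l\ne i}[x_i,x_l]}.$$
If $i=(k,j)\in I_+$ and $i'=(k,j+1)\in I_-$, then
$$x_ix_{i'}=t^{H_{kj}-L_{k,j+1}+1}.\tag{5.1}$$
So (1.2b) and genericity show that the denominator of $\rho_i(\mu)$ is nonzero.

**Lemma 5.2** (local relations).

(a) *Let $\mu$ be a path. If $\mu+\epsilon_i$ is a path, then $w(\mu+\epsilon_i)\phi_i(\mu)=w(\mu)\rho_i(\mu)$. Otherwise $\rho_i(\mu)=0$.*

(b) *Let $\mu$ be a prepath which satisfies (1.2b) except that $L_{k,j+1}=H_{kj}+1$ for one pair $(k,j)$. With $i,i'$ as in (5.1), both $\mu+\epsilon_i$ and $\mu+\epsilon_{i'}$ are paths, and*
$$w(\mu+\epsilon_i)\phi_i(\mu)+w(\mu+\epsilon_{i'})\phi_{i'}(\mu)=0.$$

*Proof.* For one block put $y=c_kq^jt^{H_{kj}}$ and $y'=t^{1-L_{kj}}/(c_kq^j)$. Its contribution to $f(x;\zeta(\mu))$ telescopes to
$$\frac{\theta(xy)\,\theta(xy')}{\theta(tx/y)\,\theta(tx/y')}.$$
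For $j=0$ we have $y'=t/c_k$, and the factors containing $y'$ replace $\theta(c_kx)$ by $\theta(c_k^*x)$. Setting $x=y_i$ gives
$$\phi_i(\mu)=\frac{\prod_k\theta(c_k^*y_i)}{y_i^m\,\theta(t)}\prod_{l\ne i}\frac{\theta(y_iy_l)}{\theta(ty_i/y_l)}.$$
On the other hand, (1.3) and the antisymmetry of $y\,\theta(x/y)$ give
$$\frac{w(\mu+\epsilon_i)}{w(\mu)}=\theta(t)\,x_i^{|M|-1}y_i^m\,\frac{\prod_{l\in I_-}\theta(qy_iu_l)\theta(y_i/u_l)}{\prod_k\theta(c_k^*y_i)}\prod_{l\ne i}\frac{\theta(ty_i/y_l)}{\theta(y_i/y_l)\,\theta(y_iy_l)\,\theta(qy_iy_l)}.$$
Since $|I|-|I_-|=|M|$, the product of these two expressions is $\rho_i(\mu)$.

If $\mu$ is a path and $\mu+\epsilon_i$ is not, then $i\in I_-$ and $\mu_i=0$. In that case $[x_i,q^{1/2}u_i]=0$. This proves (a).

In (b), raising $H_{kj}$ or lowering $L_{k,j+1}\ge1$ by one restores (1.2b) and preserves the other inequalities. Let $w^\circ$ be (1.3) without the factor $1/(qu_iu_{i'})_{\kappa_i+\kappa_{i'}}$. Then $w^\circ(\mu)$ is finite and nonzero by (4.1), and $w^\circ=w$ at $\mu+\epsilon_i$ and $\mu+\epsilon_{i'}$. The calculation above, applied to $w^\circ$, gives
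$$w(\mu+\epsilon_i)\phi_i(\mu)=\frac{w^\circ(\mu)}{x_i^{-1}\theta(x_i/x_{i'})}\cdot\frac{\prod_{l\in I_-}[x_i,q^{1/2}u_l]}{\prod_{l\ne i,i'}[x_i,x_l]},$$
and the same with $i$ and $i'$ exchanged. The exchange reverses the sign of the first fraction. It preserves the second, because $x_{i'}=1/x_i$ by (5.1). ∎

*Proof of Lemma 4.1.* By Lemma 5.1,
$$(\nabla_h\varphi,G)=\sum_{\mu}\varphi(\zeta(\mu))\sum_{i:\ \mu+\epsilon_i\text{ a path}}w(\mu+\epsilon_i)\,\phi_i(\mu)\,h(x_i)\,G(\eta(\mu+\epsilon_i)),$$
where $\mu$ runs over the prepaths with $|\mu|=n-1$. We show that each inner sum vanishes.

Suppose that $\mu$ is not a path. If the inner sum is nonempty, we are in the situation of Lemma 5.2(b), and it has just the two terms $i$ and $i'$. Neither of the two paths has a down step at stage $(k,j)$, and their other down steps agree. So they have the same point $\eta$. Also $h(x_i)=h(x_{i'})$, since $x_ix_{i'}=1$. The two terms therefore cancel.

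Suppose that $\mu$ is a path. Then $\eta(\mu+\epsilon_i)$ is $\eta(\mu)$ together with $x_i$ if $i\in I_+$, or with $x_i^{-1}$ if $i\in I_-$. By Lemma 5.2(a), the inner sum equals
$$w(\mu)\sum_{i\in I}\frac{P(x_i)}{\prod_{l\ne i}[x_i,x_l]},\qquad P(x)=h(x)\,G(x,\eta(\mu))\prod_{l\in I_-}[x,q^{1/2}u_l].\tag{5.2}$$
The degree of $P$ is $(d-m)+(m-1)+|I_-|=|I|-2$. Hence (5.2) vanishes by (2.1). ∎

## 6 The Jackson integral

Now put $d=m+|N|$. We take limits only in finite identities, and not in the integrals. Define
$$f_{+}(x;z')=-q^\alpha\prod_{k=1}^m(1-b_kx)\prod_{y\in z'}\frac{t(tx-y)}{x-y},\qquad f_{-}(x;z')=\prod_{k=1}^m(1-x/a_k)\prod_{y\in z'}\frac{x-ty}{x-y}.$$
Under the specialization used in (1.5), we have for $s,s'=\pm1$ and $\Lambda\to\infty$
$$\frac{f((\Lambda x)^s;\Lambda z')}{(-\Lambda)^ma_1\cdots a_m}\to f_s(x;z'),\qquad \frac{[(\Lambda x)^s,(\Lambda y)^{s'}]}{\Lambda}\to x-y.\tag{6.1}$$
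In particular, $\bar E_\lambda$ is given by (3.1) with $[x,y]$ replaced by $x-y$ and $c_lt^j$ by $(c_lt^j)^{s_l}$. It satisfies the analogue of (3.2).

For a polynomial $h$ of degree at most $d-m$ and $\varphi\in\mathcal P_d^{n-1}$, put
$$(\nabla_h\varphi)(z)=\sum_{i=1}^n\sum_{s=\pm1}f_s(z_i;\widehat z_i)\,h(q^{s/2}z_i)\,\varphi(\widehat z_i).$$
Its product with $\Delta$ is a skew polynomial, so $\nabla_h\varphi\in\mathcal P^n_d$. Let $\bar B_d$ be the span of these polynomials, and let $h_0$ be the coefficient of $x^{|N|}$ in $h$.

**Lemma 6.1.** *We have $\langle F,\xi\rangle=0$ for $F\in\bar B_d$.*

*Proof.* Put $X=\Phi\Delta f_-(z_i;\widehat z_i)h(q^{-1/2}z_i)\varphi(\widehat z_i)$. The shift $z_i\to qz_i$ carries $\Phi\Delta f_-(z_i;\widehat z_i)$ to $-\Phi\Delta f_+(z_i;\widehat z_i)$. So the $i$th pair of terms in $\Phi\Delta\nabla_h\varphi$ is $X-X|_{z_i\to qz_i}$. It suffices to show that $X$ is absolutely summable.

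On the lattice, the factor of $\Phi$ belonging to a pair of variables is $O(|y^{2\tau-1}|)$, where $y$ is the one of larger modulus. In the region $|z_1|\ge\dots\ge|z_n|$, the function $X$ is therefore bounded by a product of one-variable sequences. The $j$th has asymptotic ratio $|q^\alpha t^{2(n-j)}|$ towards $0$ and $|vt^{2(n-j)}|^{-1}$ towards $\infty$. Both are less than $1$. The other regions are treated alike. ∎

**Lemma 6.2.** *For $1\le r\le n$,*
$$(\nabla_h\varphi)^{[r]}=C_rh_0\,\varphi^{[r-1]}+t^r\,\nabla_h(\varphi^{[r]}),\qquad C_r=\frac{(-1)^m(1-t^r)(1-vt^{2n-1-r})}{q^{|N|/2}(1-t)\,a_1\cdots a_m},\tag{6.2}$$
*where the last term is absent for $r=n$. Moreover, $\mathcal P^n_d=\bar B_d+\bar\Pi_N\mathcal P^n_{m-1}$.*

*Proof.* Divide by $(z_1\cdots z_r)^d$ and let $z_1,\dots,z_r$ tend to infinity in this order. Each term with $i>r$ acquires the factor $t^r$. The two terms with a given $i\le r$ tend to $h_0\varphi^{[r-1]}$ times
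$$(-1)^m\Big(\frac{q^{-|N|/2}t^{i-1}}{a_1\cdots a_m}-q^{\alpha+|N|/2}\,b_1\cdots b_m\,t^{2n-1-i}\Big).$$
Summing over $i$ gives (6.2).

Suppose that $F^{[r+1]}=0$, which is no condition when $r=n$. By Section 2, applied to the functional "top coefficient", choose $\varphi$ with $\varphi^{[r-1]}=F^{[r]}$. Then $(\nabla_h\varphi)^{[r]}=C_rh_0F^{[r]}$, and $C_r\ne0$. Descending on $r$ gives $\mathcal P^n_d=\bar B_d+\mathcal P^n_{d-1}$.

The proof of Lemma 3.3 gives $\mathcal P^n_{d-1}=\bar B_{d-1}+\bar\Pi_N\mathcal P^n_{m-1}$ after two replacements. The string $a^{(j)}$ becomes $((c_kt^r)^{s_k})_{0\le r<j}$, and each factor $\theta(yz^{\pm1})$ becomes $1-zy^{-s_k}$. The role of (3.3) is played by the following facts:

- $f_+(x;z')$ vanishes if $x=1/b_k$ or $tx\in z'$.
- $f_-(x;z')$ vanishes if $x=a_k$ or $x/t\in z'$.

Since $\bar B_{d-1}\subset\bar B_d$, the claim follows. ∎

For polynomials in $k$ variables put $(F,G)_k=\sum_{|\kappa|=k}\bar w(\kappa)F(\bar\zeta(\kappa))G(\bar\eta(\kappa))$.

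**Lemma 6.3.** *The limit (1.5) exists and is nonzero. For $\varphi\in\mathcal P^{k-1}_d$ and $G\in\mathcal P^k_{m-1}$,*
$$(\nabla_h\varphi,G)_k=h_0\,(\varphi,G^{[1]})_{k-1}.\tag{6.3}$$

*Proof.* Lemma 5.2 does not use the balancing condition, and it remains valid under our specialization. For $i=(l,j)\in I_\pm$ put $s_i=\pm s_l$. By (6.1),
$$\frac{\phi_i(\mu)}{(-\Lambda)^ma_1\cdots a_m}\to\bar\phi_i(\mu)=f_{s_i}(y_i^{s_i};\bar\zeta(\mu))\ne0,$$
$$\Lambda^{|M|-1}\rho_i(\mu)\to\bar\rho_i(\mu)=\frac{\prod_{l\in I_-}\big(x_i^{s_i}-(q^{1/2}u_l)^{s_l}\big)}{\prod_{l\ne i}\big(x_i^{s_i}-x_l^{s_l}\big)}.$$
Here the right sides are formed from the unscaled parameters. For $i\in I_+$ we have $\bar\rho_i(\mu)\neq0$.

Given a path $\kappa\ne0$, remove the top of a nonempty block to get $\mu=\kappa-\epsilon_i$. Either (a) or (b) of Lemma 5.2 applies to $\mu$. It expresses $w(\kappa)$ through the weight of a path with smaller $\sum H_{lj}$. Starting from $w(0)=1$, induction shows that (1.5) exists and is nonzero. Consequently Lemma 5.2 holds for $\bar w$, $\bar\phi_i$ and $\bar\rho_i$.

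The vanishing properties of $f_\pm$ give Lemma 5.1, with $h(x_i^{s_i})$ in place of $h(x_i)$. We may therefore repeat the proof of Lemma 4.1. The two-term sums cancel as before, since $x_i^{s_i}=x_{i'}^{s_{i'}}$. In (5.2), $P$ is now a polynomial of degree at most $|I|-1$. By Lagrange interpolation, the sum over $i$ is its coefficient of $x^{|I|-1}$, namely $h_0G^{[1]}(\bar\eta(\mu))$. ∎

*Proof of Theorem 1.4.* Put $\{F,G\}=\sum_{r=0}^n\omega_r(F^{[r]},G^{[r]})_{n-r}$. By (6.2) and (6.3),
$$\{\nabla_h\varphi,G\}=h_0\sum_{r=1}^n\big(C_r\omega_r+t^{r-1}\omega_{r-1}\big)\,(\varphi^{[r-1]},G^{[r]})_{n-r}.$$
Each coefficient is zero by the definition of $\omega_r$.

By Lemma 6.2, write $F\equiv\sum_\nu\bar A_\nu\,\bar\Pi_N\,T^N\bar E_\nu$ modulo $\bar B_d$. Lemma 6.1 gives the expansion of $\langle F,\xi\rangle$ with these coefficients. The right side has degree less than $d$, so only $r=0$ contributes when it is paired with $\bar G_\nu$. As in Section 4,
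$$\{F,\bar G_\nu\}=\bar A_\nu\,\bar w(\hat\nu)\,\bar\Pi_N(\bar\zeta(\hat\nu)),$$
which is (1.6). ∎

Corollary 1.5 is the case $F=(S\Phi/\Phi)\,S\bar E_\lambda$.

## Appendix

Here $(x)_k=(x;t)_k$, $u=q^\alpha$, and $\binom ij_t$ is the $t$-binomial coefficient.

**Ito's decomposition.** Take $m=2$, $N=0$ and $(c_1,c_2)=(a_1,b_2)$. By [I, Proposition 3.1], $e_i=\gamma_i\bar E_{(n-i,i)}$, where
$$\gamma_i=(-a_1b_2)^{-i}\,t^{-\binom i2-\binom n2}\,\frac{(a_1b_2)_n(t)_i(t)_{n-i}}{(1-t)^n}.$$
The paths are the pairs $\kappa\in\mathbb N^2$, and
$$\bar w(\kappa)=\frac{(q^{1/2}b_2(1-t))^{|\kappa|}}{(a_1b_2)_{|\kappa|}(qa_1b_2)_{|\kappa|}}\cdot\frac{u^{-\kappa_1}t^{-\binom{\kappa_1}2}}{(t)_{\kappa_1}(a_1b_1)_{\kappa_1}}\cdot\frac{(a_1a_2b_2^2)^{\kappa_2}t^{3\binom{\kappa_2}2}}{(t)_{\kappa_2}(a_2b_2)_{\kappa_2}}.$$
Put $\delta=\nu-\kappa$ and $r=|\delta|$. Formula (3.2) and the top coefficient of (1.1) give
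$$\bar G_\nu^{[r]}(\bar\eta(\kappa))=(-1)^{\delta_1}t^{\binom{\delta_2}2}\binom r{\delta_1}_t\frac{(q^{1/2}b_2t^{\kappa_2})^r}{(qa_1b_2t^{n-r})_r}.$$

Let $F_j$ be defined like $e_j$, with the extra factor $z_1\cdots z_{n-j}$ inside $\mathcal A$. In a nonzero term of $F_j^{[r]}(\bar\zeta(\kappa))$, the variables sent to infinity and the $a_1$-string must occupy the first $n-j$ places. The $b_2^{-1}$-string must occupy the last $j$ places. Hence $\kappa_2=j$, and [I, Lemma 3.3] gives
$$F_j^{[r]}(\bar\zeta(\kappa))=\gamma_j\,\frac{(-b_2t^j)^r\,a_1^{\kappa_1}t^{\binom{\kappa_1}2}}{(a_1b_2t^{n-r})_r}.$$

For $\nu=(n-i,i)$, the sum (1.6) is now a multiple of
$${}_2\phi_1\Big(t^{i-n},vt^{n+j-1};a_1b_1;t,\frac{t^{1-i-j}}{ua_2b_2}\Big)=\frac{(t^{1-n-j}/(ua_2b_2))_{n-i}}{(a_1b_1)_{n-i}},$$
which is the $q$-Chu–Vandermonde sum. Collecting the factors gives $F_j\equiv\sum_{i\ge j}\tilde l_{ij}e_i$ modulo $\bar B_2$, where
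$$\tilde l_{ij}=(-1)^{i-j}a_1^{n-j}t^{\binom{n-i}2}\binom{n-j}{n-i}_t\frac{(a_2b_2t^j)_{i-j}\,(ua_2b_2t^{i+j})_{n-i}}{(vt^{n+j-1})_{n-j}}.$$

Let a prime denote the substitution $(a_1,a_2,b_1,b_2,u)\to(b_2,b_1,a_2,a_1,t^{2-2n}/v)$. The map $F\mapsto(z_1\cdots z_n)^2F(z^{-1})$ carries $\bar B_2$ onto $\bar B_2'$. It sends $F_j$ and $z_1\cdots z_ne_j$ to $F'_{n-j}$ and $e'_{n-j}$, each multiplied by $(-1)^nb_2^{n-j}a_1^{-j}$. Therefore
$$F_j\equiv\sum_{i\le j}\tilde v_{ij}\,z_1\cdots z_ne_i,\qquad\tilde v_{ij}=(a_1b_2)^{i-j}\,\tilde l'_{n-i,n-j}.$$
Thus the matrix of Proposition 1.1 is $(\tilde l_{ij})(\tilde v_{ij})^{-1}$. These are the triangular matrices with the same names in [I, Section 4]. Normalizing their diagonals gives Ito's $LDU$.

**An example of the shift of $\tau$.** Take $m=1$, $n=2$, $(c_1,c_2)=(a_1,b_1)=(1,b)$, $N=(1,0)$ and $F=(z_1-tz_2)(z_1-z_2/t)$. Write $\kappa=(H_{10},L_{11},H_{11})$. Five paths contribute to (1.6), and $\hat\nu=(0,0,2)$.

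| $\kappa$ | $\bar\zeta(\kappa)$ | $q^{\lvert\kappa\rvert/2}u^2(1-b)(1-qb)\,\bar w(\kappa)$ |
|---|---|---|
| $(1,0,0)$ | $1$ | $u(1-qb)/(q-1)$ |
| $(0,0,1)$ | $q$ | $u(1-b)/(1-q)$ |
| $(1,1,1)$ | $1$ | $1$ |
| $(1,0,1)$ | $(1,q)$ | $1/\big(t(q-t)(1-qt)\big)$ |
| $(1,1,2)$ | $(1,qt)$ | $1/\big(ut^3(1-q)(1-qtb)\big)$ |
| $(0,0,2)$ | $(q,qt)$ | $(1-b)/\big(t(1+t)(1-q)(1-qt)(1-qtb)\big)$ |

With $\omega_1=q^{1/2}/(1-qubt^2)$, the sum gives
$$\frac{T_t\langle1,\xi\rangle}{T_1\langle1,\xi\rangle}=\frac{(1+t)(1-qt^2)(1-ut)}{ut^2(1-b)(1-qubt^2)}.$$
This agrees with the product formula for the $q$-Selberg integral [IF].

## References

[BZ] F. Benini, A. Zaffaroni, A topologically twisted index for three-dimensional supersymmetric theories, *J. High Energy Phys.* 2015, no. 7, 127.

[E] A. Ebisu, Y. Haraoka, M. Kaneko, H. Ochiai, T. Sasaki, M. Yoshida, Shift operators of the Dotsenko–Fateev equation and its higher order versions, preprint, 2021.

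[FI] P. J. Forrester, M. Ito, Difference system for Selberg correlation integrals, *J. Phys. A* 43 (2010), 175202, arXiv:1011.1650.

[GM] Y. Goto, K. Matsumoto, Pfaffian equations and contiguity relations of the hypergeometric function of type $(k+1,k+n+2)$ and their applications, arXiv:1602.01637.

[I] M. Ito, $q$-Difference systems for the Jackson integral of symmetric Selberg type, *SIGMA* 16 (2020), 113, arXiv:1910.08393.

[IF] M. Ito, P. J. Forrester, A bilateral extension of the $q$-Selberg integral, *Trans. Amer. Math. Soc.* 369 (2017), 2843–2878.

[IN1] M. Ito, M. Noumi, A generalization of the Sears–Slater transformation and elliptic Lagrange interpolation of type $BC_n$, *Adv. Math.* 299 (2016), 361–380, arXiv:1506.07267.

[IN2] M. Ito, M. Noumi, Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation, *SIGMA* 14 (2018), 077, arXiv:1801.07041.

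[IN3] M. Ito, M. Noumi, A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$, *J. Math. Phys.* 60 (2019), 071705, arXiv:1902.10533.

[M] A. Matsuo, Quantum algebra structure of certain Jackson integrals, *Comm. Math. Phys.* 157 (1993), 479–498.

[TV] V. Tarasov, A. Varchenko, Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, *Astérisque* 246 (1997), arXiv:q-alg/9703044.

[V] A. Varchenko, Quantized Knizhnik–Zamolodchikov equations, quantum Yang–Baxter equation, and difference equations for $q$-hypergeometric functions, *Comm. Math. Phys.* 162 (1994), 499–528.
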